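\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{question*}{Question}

\title[A short proof of the biclique immersion theorem]{A short proof of the biclique immersion theorem for independence number 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Botler, Jim\'enez, Lintzmayer, Pastine, Quiroz, and Sambinelli proved that each
biclique on $\lceil n/2\rceil$ vertices can be immersed in any $n$-vertex graph
with independence number~2. We give a short proof that relies on no other result.
It works for any triangle-free graph in place of the biclique, and all the paths
it produces have length 1 or~3.
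\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Hadwiger~\cite{Had} conjectured that every graph $G$ has a $K_{\chi(G)}$ minor,
where $\chi(G)$ denotes the chromatic number. Graphs with independence number~2
have long been the main test case (see~\cite{PST}), and counterexamples in this
class were recently announced~\cite{OAI}.

For immersions the picture is different. An \emph{immersion} of a graph $F$ in a
graph $G$ represents the vertices of $F$ by distinct vertices of $G$, called
\emph{branch vertices}, and the edges of $F$ by pairwise edge-disjoint paths
between the corresponding branch vertices. The following is the counterpart of
Hadwiger's conjecture.

\begin{conjecture}[Lescure and Meyniel~\cite{LM}; Abu-Khzam and Langston~\cite{AL}]\label{conj:LM}
There is an immersion of $K_{\chi(G)}$ in every graph $G$.
\end{conjecture}

Vergara~\cite{Ver} showed that, on $n$-vertex graphs with independence number~2,
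the problem reduces to immersing $K_{\lceil n/2\rceil}$, and she immersed
$K_{\lceil n/3\rceil}$. Gauthier, Le, and Wollan~\cite{GLW} reached
$K_{2\lfloor n/5\rfloor}$. Botler \emph{et al.}\ attained the conjectured number
of vertices with bicliques in place of cliques.

\begin{theorem}[Botler \emph{et al.}~\cite{BJLPQS}]\label{thm:biclique}
If $G$ has $n$ vertices and independence number~$2$, and
$1\le \ell\le\lceil n/2\rceil-1$, then there is an immersion of
$K_{\ell,\lceil n/2\rceil-\ell}$ in $G$.
\end{theorem}

The original proof is a case analysis in which paths are obtained from K\"onig's
edge-coloring theorem and then rerouted. Chen and Deng~\cite{CD} shortened it.
Keeping its reductions and size estimates, they show that a minimal
counterexample has no induced four-cycle, and then apply a theorem of
Quiroz~\cite{Qui} on graphs without induced four-cycles.
Theorem~\ref{thm:biclique} also follows from the recent work of
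Dahlke~\cite{Dah}, who proved Conjecture~\ref{conj:LM} for independence
number~2, and from its strengthening by Deng and Wu~\cite{DW}. These two proofs
are much longer and rest on the theory of factors and matchings.

The purpose of this note is to prove Theorem~\ref{thm:biclique} from scratch in
about a page. The argument gives more at no extra cost. Call an immersion
\emph{short} if each of its paths has length 1 or~3.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph with independence number at most~$2$, and let $F$
be a triangle-free graph on at most $\lceil n/2\rceil$ vertices. Then there is a
short immersion of $F$ in $G$.
\end{theorem}

Theorem~\ref{thm:biclique} is the case $F=K_{\ell,\lceil n/2\rceil-\ell}$.
Without the word ``short'', Theorem~\ref{thm:main} is implied by~\cite{Dah}, but
we have not found the version with paths of odd length in the literature. As
in~\cite{BJLPQS}, one can replace $\lceil n/2\rceil$ by the chromatic number.

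\begin{corollary}\label{cor:chi}
Let $G$ be a graph with independence number at most~$2$, and let $F$ be a
triangle-free graph on at most $\chi(G)$ vertices. Then there is a short
immersion of $F$ in $G$.
\end{corollary}

Several of our ingredients are borrowed. The induction step of
Section~\ref{sec:many} and the passage to edge-critical graphs are those
of~\cite{BJLPQS}, and are also used in~\cite{CD}. Sorting vertices by their
neighbors on an induced five-cycle is an idea used in~\cite{GLW}, and we find
the cycle as in~\cite[Appendix~A]{Bus}. Large clique immersions in blow-ups of
$C_5$ are known (see~\cite{Qui}), and our paths of length~3 have a familiar
shape (see, e.g.,~\cite{Dah}). What is new is the count in
Lemma~\ref{lem:cycle}: when common neighborhoods are small, \emph{any} induced
five-cycle extends to a blow-up that is already large enough. The vertices
outside the blow-up can be ignored, so no further structure has to be determined.

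Section~\ref{sec:prelim} fixes notation and proves this lemma.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and
Section~\ref{sec:chi} contains the proof of Corollary~\ref{cor:chi} and a
question.

\section{Preliminaries and notation}\label{sec:prelim}

Graphs are finite and simple; parallel edges of $G$, if allowed, could just be
deleted. We write $\alpha(G)$ for the independence number of $G$, write $N(v)$
for the set of neighbors of a vertex $v$, and put $N[v]=N(v)\cup\{v\}$.

In the next lemma indices are read modulo~5. The vertices $v_1,\dots,v_5$
necessarily induce a five-cycle, although the proof does not need this.

\begin{lemma}\label{lem:cycle}
Let $G$ be an $n$-vertex graph with $\alpha(G)\le2$, and let
$v_1,\dots,v_5\in V(G)$. Suppose that, for every $i$, the vertices $v_i$ and
$v_{i+2}$ are distinct, are non-adjacent, and have at most $c$ common neighbors.
Then $G$ contains a short immersion of a clique on at least $n-2c$ vertices.
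\end{lemma}

\begin{proof}
Put
\[
  M_i=V(G)\setminus N[v_i] \qquad\text{and}\qquad D_i=M_i\cap M_{i+1}.
\]
Since $\alpha(G)\le2$, each $M_i$ is a clique and $M_i\cap M_{i+2}=\emptyset$.
The sets $D_i$ are pairwise disjoint, because $D_i\subseteq M_i$ and
$D_{i+1}\cup D_{i+2}\subseteq M_{i+2}$. Also, $D_i\cup D_{i+1}$ is a clique,
being a subset of $M_{i+1}$.

Shift the indices so that $|D_i|+|D_{i+1}|+|D_{i+2}|$ is smallest for $i=1$.
Comparing with $i=2$ and $i=5$ gives $|D_1|\le|D_4|$ and $|D_3|\le|D_5|$, so
there are injections $f\colon D_1\to D_4$ and $g\colon D_3\to D_5$. Take
$T=D_1\cup D_2\cup D_3$ as the set of branch vertices. Join each $x\in D_1$ to
each $z\in D_3$ by the path
\[
  x,\ g(z),\ f(x),\ z.
\]
Every other pair of vertices of $T$ is adjacent, and we join it by its edge.
Each edge of the displayed path has an end outside $T$ and determines both $x$
and $z$. Hence all the paths are edge-disjoint, and they form a short immersion
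of $K_{|T|}$.

Finally, as $M_1\cap M_4=\emptyset$, we have
\[
  T=(M_1\cap M_2)\cup(M_2\cap M_3)\cup(M_3\cap M_4)=(M_1\cup M_3)\cap(M_2\cup M_4).
\]
So a vertex outside $T$ is a common neighbor of $v_1$ and $v_3$, or of $v_2$ and
$v_4$. Therefore $|T|\ge n-2c$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We use induction on $k=|V(F)|$, the case $k\le1$ being trivial. Let $k\ge2$, and
note that $n\ge2k-1$. After deleting edges of $G$ for as long as
$\alpha(G)\le2$ is preserved, we may assume that $G$ is \emph{edge-critical}:
for every edge $vw$, some vertex lies outside $N[v]\cup N[w]$.

The ends of an edge of $F$ have disjoint neighborhoods, so $F$ has a vertex $u$
of degree $d\le k/2$.

\subsection{Some non-adjacent pair has at least $d$ common neighbors}\label{sec:many}

Suppose that $x$ and $y$ are distinct and non-adjacent, and that
$C=N(x)\cap N(y)$ has at least $d$ vertices. The graph $G-x-y$ has at least
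$2(k-1)-1$ vertices, so by induction it contains a short immersion of $F-u$. Let
$L$ be the set of the $d$ branch vertices that represent the neighbors of $u$,
and let $L'=L\setminus N(x)$. Since $\alpha(G)\le2$, all vertices of $L'$ are
adjacent to $y$. As $L'$ is disjoint from $C$,
\[
  |L'|\le d-|L\cap C|\le|C\setminus L|,
\]
so there is an injection $h\colon L'\to C\setminus L$. Represent $u$ by $x$.
Join $x$ to each $w\in L\setminus L'$ by the edge $xw$, and to each $w\in L'$ by
the path $x,h(w),y,w$. These paths are edge-disjoint because $h$ is injective
and takes its values outside $L$. Each of their edges meets $x$ or $y$, and so
was not used before. We have obtained a short immersion of $F$.

\subsection{Every non-adjacent pair has at most $d-1$ common neighbors}

Here we immerse the whole of $K_k$. If $G$ has no induced path on three
vertices, then its components are cliques. There are at most two of them, so one
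has at least $\lceil n/2\rceil\ge k$ vertices.

Otherwise, let $v_1v_2v_3$ be an induced path. By edge-criticality there are
vertices
\[
  v_4\notin N[v_1]\cup N[v_2] \qquad\text{and}\qquad v_5\notin N[v_2]\cup N[v_3].
\]
Each of $v_1v_3$, $v_2v_4$, $v_3v_5$, $v_4v_1$, $v_5v_2$ is then a pair of
distinct non-adjacent vertices. Lemma~\ref{lem:cycle}, with $c=d-1$, gives a
short immersion of a clique on at least
\[
  n-2(d-1)\ge(2k-1)-(k-2)>k
\]
vertices. In both cases $G$ contains a short immersion of $K_k$, and hence of
$F$. \qed

\section{From the order to the chromatic number}\label{sec:chi}

We deduce Corollary~\ref{cor:chi} by the argument of Plummer, Stiebitz, and
Toft~\cite{PST}, as is done for bicliques in~\cite{BJLPQS}. It uses the following
classical result.

\begin{theorem}[Gallai~\cite{Gal}]\label{thm:gallai}
Let $G$ be a graph with $\chi(G)=k$ and $\chi(G-v)<k$ for all $v\in V(G)$. If
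$|V(G)|\le2k-2$, then the complement of $G$ is disconnected.
\end{theorem}

\begin{proof}[Proof of Corollary~\ref{cor:chi}]
Let $k=|V(F)|\ge1$, and use induction on $n=|V(G)|$. We may assume that
$\chi(G-v)<k$ for every vertex $v$, and so $\chi(G)=k$. By
Theorem~\ref{thm:main} we may also assume that $n\le2k-2$.
Theorem~\ref{thm:gallai} now splits $G$ into non-empty induced subgraphs $G_1$
and $G_2$ with all edges between them present, whence $\chi(G_1)+\chi(G_2)=k$.
Split $F$ into induced subgraphs $F_1$ and $F_2$ with $|V(F_i)|=\chi(G_i)$. By
induction, $G_i$ contains a short immersion of $F_i$. The remaining edges of $F$
are represented by edges between $G_1$ and $G_2$.
\end{proof}

An immersion is \emph{strong} if no branch vertex is an interior vertex of one
of its paths. The immersion in Lemma~\ref{lem:cycle} is strong, but in
Section~\ref{sec:many} the vertex $h(w)$ may be a branch vertex. The immersions
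of Deng and Wu~\cite{DW} are strong, but their paths may have even length. This
suggests the following.

\begin{question*}
Can the immersion in Theorem~\ref{thm:main} always be chosen both short and
strong?
\end{question*}

\end{document}
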